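\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand\poly{\mathrm{poly}}
\newcommand\nnz{\mathtt{nnz}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}

\title{Oblivious sketching for logistic regression by weighted means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much work does it take to prove that logistic regression can be sketched? Munteanu, Omlor and Woodruff showed that an oblivious linear map, applicable in input sparsity time over a turnstile stream, compresses any $\mu$-complex set of $n$ points in $\R^d$ to $\poly(\mu d\log n)$ weighted points. Minimizing the weighted logistic loss of these points gives an $O(\log n)$-approximation, and minimizing a clipped convex loss gives an $O(1)$-approximation. We give a short and elementary proof of their theorem. Our sketch assigns a random weight and a random bucket to every point and keeps the weighted mean of every bucket. It has $O(\mu^5d^5\log^2 n)$ rows. The analysis uses no subsampling levels, no weight classes and no VC dimension. Its only probabilistic tools are Markov's inequality and one Chernoff bound.
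\end{abstract}

\section{Introduction}
An oblivious sketch replaces a tall data matrix $A$ by $SA$, where the random matrix $S$ has few rows and is drawn without looking at the data. By linearity, $SA$ can be maintained over a \emph{turnstile} stream, in which the entries of $A$ receive additive updates of either sign and in any order. Logistic regression is an awkward target for this method. Its loss is neither symmetric nor homogeneous, and it does not vanish at the origin. Munteanu, Omlor and Woodruff \cite{MOW21} nevertheless proved that small oblivious sketches exist, by a long argument that treats these obstacles separately. We show that a different sketch admits a proof of about three pages.

\subsection{Related work}
\textbf{Coresets for logistic regression.}
In the worst case, logistic regression data cannot be compressed substantially. This led Munteanu, Schwiegelshohn, Sohler and Woodruff \cite{MSSW18} to introduce the parameter $\mu$, which bounds the imbalance between correctly and incorrectly classified mass. For small $\mu$, importance sampling gives small coresets \cite{MSSW18,MMR21}. The sampling probabilities depend on the data, so these constructions are not oblivious.

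\medskip
\textbf{Oblivious sketches for logistic regression.}
The sketch of \cite{MOW21} builds on \cite{IW05,CW15}. It stacks \texttt{CountMin}-sketches \cite{CM05} of subsamples taken at geometrically decreasing rates, and adds a uniform sample. The analysis splits the loss into two parts. For the first part it sorts the coordinates into weight classes, isolates heavy hitters, finds representatives of the other classes on suitable levels, applies a net argument, and bounds the dilation by a case analysis over pairs of levels and classes. The second part is handled by sensitivity sampling and VC theory.

Two later papers give stronger guarantees, which we do not reproduce. In \cite{MOW23} a refined analysis of levels and weight classes yields smaller sketches and removes the need for clipping. In \cite{MO24} a $(1+\varepsilon)$-approximation is obtained by decoding an approximate leverage score sample from logarithmically many \texttt{Count}-sketches, with the help of a further sketch for conditioning. We know of no earlier short proof of the theorem of \cite{MOW21}.

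\medskip
\textbf{Random scaling.}
Dividing each coordinate by a uniform random variable and then hashing is the idea of precision sampling \cite{AKO11,JST11}, a relative of priority sampling \cite{DLT07}. Andoni \cite{And17} used exponential variables in this way to simplify the estimation of frequency moments. Scaling followed by hashing also gives $\ell_p$ subspace embeddings of distortion $\poly(d)$ \cite{MM13,WZ13}, and it underlies \cite{MO24}. We take this template from these works. Keeping only the largest buckets, which preserves convexity, is an idea of \cite{CW15} that was also used in \cite{MOW21}. Our contraction bound follows the usual pattern of importance sampling with a well-conditioned basis and a net \cite{DDHKM09,LS10}. Our dilation bound truncates a heavy tail as in \cite{Ind06}.

\subsection{Our contributions}
Our sketch gives the $i$-th row of $A$ a heavy-tailed random weight $W_i$ and sends it to one random bucket. Each bucket is represented by the weighted \emph{mean} of its rows, and its weight is the total weight of these rows.

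Let $g(v)=\ln(1+e^v)$. The logistic loss, its weighted version, and the clipped version that keeps only the $K$ largest terms are
\[
f(z)=\sum_{i} g(z_i),\qquad
f_w(y)=\sum_{j} w_j\,g(y_j),\qquad
f_{w,c}(y)=\max_{|J|\le K}\ \sum_{j\in J} w_j\,g(y_j).
\]
For $w\ge 0$ the function $f_{w,c}$ is a maximum of convex functions and hence convex. We write $\nnz(A)$ for the number of non-zero entries of $A$, or for the number of updates if $A$ is given as a stream. The term $\mu$-complex is defined in Section~\ref{sec:prelim}. We prove Theorem~1 of \cite{MOW21} in the following explicit form.

\begin{thm}\label{thm:main}
Let $n\ge 2$, $d\ge 1$ and $1\le\mu<\infty$. There are an integer $K$ and a distribution over matrices $S\in\R^{r\times n}$ with corresponding weights $w\in\R^r_{\ge 0}$, where $r=O(\mu^5d^5\log^2 n)$, such that the following holds for every $\mu$-complex $A\in\R^{n\times d}$. The sketch $B=SA$ can be computed over a turnstile stream in $O(\nnz(A))$ time. With probability at least $3/4$, every minimizer $x'$ of $f_w(Bx)$ and every minimizer $x''$ of $f_{w,c}(Bx)$ satisfy
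\[
f(Ax')\le 40(1+\ln n)\min_{x\in\R^d}f(Ax)
\qquad\text{and}\qquad
f(Ax'')\le 172\min_{x\in\R^d}f(Ax).
\]
\end{thm}

For comparison, the number of rows in \cite{MOW21} is $O(\mu^7d^5\log^4(n\mu))$. We have not optimized constants or exponents.

\medskip
\textbf{Overview of the analysis.}
Two observations make the proof short. The first is that a bucket with weighted sum $v$ and total weight $t$ has loss $t\,g(v/t)$, which is a Lipschitz function of the pair $(v,t)$. Both $v$ and $t$ are sums over the rows in the bucket. We can therefore treat the logistic loss as a whole, without splitting it and without a separate uniform sample.

The second is that one inequality controls all collisions. Take non-negative numbers in a bucket and delete the largest. The square of the remaining sum is at most the sum of the products of all ordered pairs. The expectation of this pair sum is immediate, and it shows that hashing hardly changes the clipped loss.

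What remains is a statement about the weights alone. For a uniform $u\in(0,1]$, each range of values of the form $[t,kt]$ with $t\ge1$ contributes exactly $\ln k$ to the mean of $1/u$. We use weights close to $1/(u\ln k)$, where $k=\Theta(\mu d)$. One such range per row already forms an unbiased importance sample, which bounds the contraction. Only four such ranges per row matter for the $K=k^3$ largest terms, which bounds the dilation.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
As usual, the labels are absorbed into the data. The $i$-th row $a_i$ of $A\in\R^{n\times d}$ is the $i$-th data point multiplied by the negative of its label, and the task is to minimize $f(Ax)=\sum_i g(a_ix)$. Let $z^+$ and $z^-$ denote the positive and negative parts of a vector $z$. The matrix $A$ is \emph{$\mu$-complex} if $\|(Ax)^+\|_1\le\mu\|(Ax)^-\|_1$ for all $x$. Replacing $x$ by $-x$ shows that also $\|(Ax)^-\|_1\le\mu\|(Ax)^+\|_1$.

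The Ky Fan norm of a vector $y$ is $\|y\|_{(K)}=\max_{|J|\le K}\sum_{j\in J}|y_j|$. By Cauchy--Schwarz, $\|y\|_{(K)}\le\sqrt K\,\|y\|_2$.

\subsection{Initial approach}
We begin with the loss of a weighted point, written as a function of its weighted value and its weight. This is the \emph{perspective} of $g$,
\[
\phi(v,t)=t\,g(v/t)\qquad (v\in\R,\ t>0).
\]

\begin{lem}\label{lem:phi}
For all $v,v'\in\R$ and $t,t'>0$ we have $|\phi(v,t)-\phi(v',t')|\le|v-v'|+|t-t'|$.
\end{lem}
\begin{proof}
Let $\sigma=g'(v/t)\in(0,1)$. Then $\partial_v\phi=\sigma$ and
$\partial_t\phi=g(v/t)-\sigma v/t=-\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)$.
Both partial derivatives lie in $[0,1]$.
\end{proof}

Next we choose coordinates. Among all bases of the column space of $A$ that consist of $\ell_1$ unit vectors, take one of maximum absolute determinant (an \emph{Auerbach basis}). Suppose that $z\neq0$ has coordinates $x$ in this basis. Exchanging the $l$-th basis vector for $z/\|z\|_1$ multiplies the determinant by $x_l/\|z\|_1$, and so $|x_l|\le\|z\|_1$. All our objectives depend on $x$ only through $Ax$, and $S$ does not depend on $A$. In the analysis we may thus replace the columns of $A$ by this basis and assume that
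\begin{equation}\label{eq:basis}
\sum_i\|a_i\|_1\le d\qquad\text{and}\qquad\|x\|_\infty\le\|Ax\|_1\quad\text{for all }x.
\end{equation}
If $A$ has rank less than $d$, this leaves fewer than $d$ columns, which only improves the estimates below. We set
\[
s_i=2\mu\left(\|a_i\|_1+1/n\right),\qquad\text{so that}\qquad s_i\ge 1/n\quad\text{and}\quad\sum_i s_i\le4\mu d.
\]
The next lemma is the only place where we use that $A$ is $\mu$-complex. Its lower bound on the loss in terms of $n$ is a weak form of \cite[Lemma~2.2]{MOW21}.

\begin{lem}\label{lem:sens}
For all $x$ we have $\max\{\|x\|_\infty,n\}\le2\mu f(Ax)$. Consequently, for all $i\in[n]$,
\[
g(a_ix)\le|a_ix|+1\le s_i\,f(Ax).
\]
\end{lem}
\begin{proof}
Let $z=Ax$. Since $g(v)\ge\max\{v,0\}$, we have $\|z^+\|_1\le f(z)$, and hence $\|x\|_\infty\le\|z\|_1\le(1+\mu)f(z)$. The tangent of $g$ at $0$ gives $g(v)\ge\ln2+v/2\ge(1+v)/2$. Summing over the coordinates yields
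\[
2f(z)\ge n+\|z^+\|_1-\|z^-\|_1\ge n-(\mu-1)f(z),
\]
so $n\le(1+\mu)f(z)$ as well. The first claim follows as $1+\mu\le2\mu$. The second follows from $g(v)\le|v|+\ln2$ and $|a_ix|+1\le(\|a_i\|_1+1/n)\max\{\|x\|_\infty,n\}$.
\end{proof}

\section{Approximating \texorpdfstring{$f(Ax)$}{f(Ax)}}\label{sec:approx}
In this section we construct a sketch that underestimates no solution by much and is unlikely to overestimate a given solution by much.

\begin{thm}\label{thm:lopsided}
Let $A$ be $\mu$-complex and fix a vector $x^*$. With probability at least $3/4$, the sketch $(B,w)$ of Section~\ref{sec:alg} satisfies
\[
f_w(Bx)\ge f_{w,c}(Bx)\ge\tfrac14f(Ax)\qquad\text{for all }x,
\]
as well as $f_w(Bx^*)\le10(1+\ln n)f(Ax^*)$ and $f_{w,c}(Bx^*)\le43f(Ax^*)$.
\end{thm}

\subsection{The sketching algorithm}\label{sec:alg}
The parameters are
\[
k=\lceil400\mu d\rceil,\qquad L=\ln k,\qquad K=k^3,\qquad\Lambda=1+\ln n,\qquad r=\lceil k^5\Lambda^2\rceil.
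\]
Note that $L\ge2$ and $\sum_is_i\le k/100$. For each $i\in[n]$ draw $u_i\in(0,1]$ and $h(i)\in[r]$ uniformly, all independently, and give row $i$ the integer weight
\[
W_i=\min\left\{\left\lceil\frac1{Lu_i}\right\rceil,\,n\right\}.
\]
Bucket $j$ is the set $I_j=\{i: h(i)=j\}$. Its weight, and the $j$-th row of $B$, are
\[
w_j=\sum_{i\in I_j}W_i\qquad\text{and}\qquad b_j=\frac1{w_j}\sum_{i\in I_j}W_i\,a_i .
\]
An empty bucket has $w_j=0$ and $b_j=0$. Thus $B=SA$, where the only non-zero entry in column $i$ of $S$ is $W_i/w_{h(i)}$, in row $h(i)$. Neither $S$ nor $w$ depends on $A$. Since $\Pr(W_i>t)=1/(Lt)$ for $t=1,\dots,n-1$, we have
\begin{equation}\label{eq:mean}
\E W_i=1+\frac1L\sum_{t=1}^{n-1}\frac1t\le1+\frac{2\ln n}{L}\le\Lambda.
\end{equation}

\subsection{Outline of the analysis}
We compare the sketch with the weighted losses before hashing, that is, with the vector
\[
\alpha(x)=\big(W_1\,g(a_1x),\dots,W_n\,g(a_nx)\big).
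\]
We need three lemmas, each proved in Appendix~\ref{app:details}. The first one disposes of the hashing.

\begin{lem}\label{lem:collision}
With failure probability at most $0.01$, we have $\big|f_{w,c}(Bx)-\|\alpha(x)\|_{(K)}\big|\le\frac14f(Ax)$ for all $x$.
\end{lem}

The other two concern only the weights. They bound the contraction and the dilation.

\begin{lem}\label{lem:contraction}
With failure probability at most $0.02$, we have $\|\alpha(x)\|_{(K)}\ge\frac12f(Ax)$ for all $x$.
\end{lem}

\begin{lem}\label{lem:dilation}
Fix $x$. With failure probability at most $0.21$, we have $\|\alpha(x)\|_1\le10\Lambda f(Ax)$ and $\|\alpha(x)\|_{(K)}\le42f(Ax)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lopsided}]
Apply the three lemmas, the last one to $x^*$. The total failure probability is at most $0.24$. Both bounds on $f_{w,c}$ follow at once, and $f_w\ge f_{w,c}$ holds because all terms are non-negative. Finally, Jensen's inequality gives $w_jg(b_jx^*)\le\sum_{i\in I_j}W_ig(a_ix^*)$ for every bucket, so $f_w(Bx^*)\le\|\alpha(x^*)\|_1\le10\Lambda f(Ax^*)$.
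\end{proof}

\section{Approximation for logistic regression over a turnstile stream}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sketch has $r=O(\mu^5d^5\log^2n)$ rows. An update that adds $v$ to $A_{il}$ is processed by adding $vW_i/w_{h(i)}$ to $B_{h(i),l}$. This takes $O(1)$ operations, and hence $O(\nnz(A))$ in total.

By Lemma~\ref{lem:sens}, $f(Ax)\to\infty$ as $\|x\|_\infty\to\infty$, so $f(Ax)$ has a minimizer $x^*$. Suppose that the event of Theorem~\ref{thm:lopsided} holds for this $x^*$. Then both sketched objectives are at least $f(Ax)/4$, so they have minimizers too. Any such minimizers $x'$ and $x''$ satisfy
\begin{align*}
f(Ax')&\le4f_w(Bx')\le4f_w(Bx^*)\le40(1+\ln n)f(Ax^*),\\
f(Ax'')&\le4f_{w,c}(Bx'')\le4f_{w,c}(Bx^*)\le172f(Ax^*).\qedhere
\end{align*}
\end{proof}

As in \cite{MOW21}, the analysis treats the random choices as independent, and the running time assumes that the choices for a given row can be looked up in constant time. The vector $w$ is computed in $O(n)$ time when $S$ is drawn. Even this cost can be charged to the input: accumulate the unnormalized sums during the stream, and compute $w$ at the end only if $\nnz(A)\ge n/2$. Otherwise at least half of the rows of $A$ are zero, and $x=0$ is already a $2$-approximation.

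\section{Conclusion}
We gave a short proof that logistic regression on $\mu$-complex data has an oblivious sketch of size $\poly(\mu d\log n)$, with an $O(\log n)$-approximation from the weighted loss and an $O(1)$-approximation from its clipped version. Weighted bucket means let us treat the loss in one piece, and a single heavy-tailed weight per row replaces the hierarchy of subsamples. It would be interesting to know whether the nearly linear sketch size of \cite{MOW23} can be reached by an equally short argument.

\begin{thebibliography}{DDH$^+$09}
\bibitem[AKO11]{AKO11} A.~Andoni, R.~Krauthgamer, and K.~Onak. Streaming algorithms via precision sampling. In \emph{FOCS}, 2011. arXiv:1011.1263.
\bibitem[And17]{And17} A.~Andoni. High frequency moments via max-stability. In \emph{ICASSP}, 2017.
\bibitem[CM05]{CM05} G.~Cormode and S.~Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. \emph{J. Algorithms}, 55(1), 2005.
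\bibitem[CW15]{CW15} K.~L. Clarkson and D.~P. Woodruff. Sketching for $M$-estimators: a unified approach to robust regression. In \emph{SODA}, 2015.
\bibitem[DDH$^+$09]{DDHKM09} A.~Dasgupta, P.~Drineas, B.~Harb, R.~Kumar, and M.~W. Mahoney. Sampling algorithms and coresets for $\ell_p$ regression. \emph{SIAM J. Comput.}, 38(5), 2009.
\bibitem[DLT07]{DLT07} N.~Duffield, C.~Lund, and M.~Thorup. Priority sampling for estimation of arbitrary subset sums. \emph{J. ACM}, 54(6), 2007.
\bibitem[Ind06]{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 53(3), 2006.
\bibitem[IW05]{IW05} P.~Indyk and D.~P. Woodruff. Optimal approximations of the frequency moments of data streams. In \emph{STOC}, 2005.
\bibitem[JST11]{JST11} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.
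\bibitem[LS10]{LS10} M.~Langberg and L.~J. Schulman. Universal $\varepsilon$-approximators for integrals. In \emph{SODA}, 2010.
\bibitem[Mau03]{Mau03} A.~Maurer. A bound on the deviation probability for sums of non-negative random variables. \emph{J. Inequal. Pure Appl. Math.}, 4(1), 2003.
\bibitem[MM13]{MM13} X.~Meng and M.~W. Mahoney. Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. In \emph{STOC}, 2013.
\bibitem[MMR21]{MMR21} T.~Mai, C.~Musco, and A.~Rao. Coresets for classification -- simplified and strengthened. In \emph{NeurIPS}, 2021.
\bibitem[MO24]{MO24} A.~Munteanu and S.~Omlor. Turnstile $\ell_p$ leverage score sampling with applications. In \emph{ICML}, 2024. arXiv:2406.00339.
\bibitem[MOW21]{MOW21} A.~Munteanu, S.~Omlor, and D.~P. Woodruff. Oblivious sketching for logistic regression. In \emph{ICML}, 2021. arXiv:2107.06615.
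\bibitem[MOW23]{MOW23} A.~Munteanu, S.~Omlor, and D.~P. Woodruff. Almost linear constant-factor sketching for $\ell_1$ and logistic regression. In \emph{ICLR}, 2023. arXiv:2304.00051.
\bibitem[MSSW18]{MSSW18} A.~Munteanu, C.~Schwiegelshohn, C.~Sohler, and D.~P. Woodruff. On coresets for logistic regression. In \emph{NeurIPS}, 2018.
\bibitem[WZ13]{WZ13} D.~P. Woodruff and Q.~Zhang. Subspace embeddings and $\ell_p$-regression using exponential random variables. In \emph{COLT}, 2013. arXiv:1305.5580.
\end{thebibliography}

\appendix
\section{Omitted details from Section~\ref{sec:approx}}\label{app:details}
We use the lower-tail Chernoff bound once, in the following standard form.

\begin{pro}[see, e.g., \cite{Mau03}]\label{pro:chernoff}
Let $Y$ be a finite sum of independent random variables with values in $[0,\Delta]$, and suppose that $\E Y\le1$. Then $\Pr(Y\le\E Y-\lambda)\le\exp(-\lambda^2/(2\Delta))$ for all $\lambda>0$.
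\end{pro}

We write $q_i(x)=g(a_ix)/f(Ax)$ for the share of row $i$ in the loss. Then $\sum_iq_i(x)=1$, and $0<q_i(x)\le s_i$ by Lemma~\ref{lem:sens}.

\subsection{Collision bounds}
\begin{proof}[Proof of Lemma~\ref{lem:collision}]
Let $y_i=W_is_i$. In each non-empty bucket $I_j$ choose a \emph{leader} $i_j$ with the largest $y_i$, and let $N_j$ be the sum of $y_i$ over the other rows of the bucket. Deleting any single row from $I_j$ leaves a sum of at least $N_j$. Hence
\[
N_j^2\le\sum_{i\in I_j}y_iN_j\le\sum_{i\in I_j}\ \sum_{l\in I_j\setminus\{i\}}y_iy_l .
\]
Two distinct rows share a bucket with probability $1/r$, independently of their weights. By \eqref{eq:mean},
\[
\E\sum_jN_j^2\le\frac1r\sum_{i\ne l}\E y_i\,\E y_l\le\frac{(\Lambda k/100)^2}{r}\le\frac1{10^4K}.
\]
By Markov's inequality, $\sum_jN_j^2\le1/(100K)$ with probability at least $0.99$. This event does not involve $x$, and we assume that it holds.

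For any $x$, define $\beta\in\R^n$ by placing the loss $w_jg(b_jx)$ of each non-empty bucket at the position $i_j$ of its leader, with zeros elsewhere. Then $\|\beta\|_{(K)}=f_{w,c}(Bx)$. Write $\alpha=\alpha(x)$. At a leader we have
\[
\alpha_{i_j}=\phi\big(W_{i_j}a_{i_j}x,\ W_{i_j}\big)
\qquad\text{and}\qquad
\beta_{i_j}=\phi\Big(\sum_{i\in I_j}W_ia_ix,\ \sum_{i\in I_j}W_i\Big),
\]
so Lemmas~\ref{lem:phi} and~\ref{lem:sens} give
\[
|\alpha_{i_j}-\beta_{i_j}|\le\sum_{i\in I_j\setminus\{i_j\}}W_i\,(|a_ix|+1)\le N_jf(Ax).
\]
On the other rows of the bucket $\beta$ vanishes, and the entries of $\alpha$ sum to at most $N_jf(Ax)$, again by Lemma~\ref{lem:sens}. Thus $\|\alpha-\beta\|_2^2\le2f(Ax)^2\sum_jN_j^2$, and
\[
\big|\|\alpha\|_{(K)}-\|\beta\|_{(K)}\big|\le\sqrt K\,\|\alpha-\beta\|_2\le\sqrt{2/100}\,f(Ax)\le\tfrac14f(Ax).\qedhere
\]
\end{proof}

\subsection{Contraction bounds}
\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
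We find a sparse importance sample below the weights $W_i$. Define
\[
X_i=\begin{cases}
\dfrac1{Lu_i}\,\mathbf 1[\,ks_i\le u_i\le k^2s_i\,]&\text{if }k^2s_i\le1,\\[2ex]
1&\text{otherwise.}
\end{cases}
\]
In both cases $\E X_i=1$ and $\Pr(X_i\ne0)\le k^2s_i$. Also $X_i\le W_i$, because $W_i\ge1$ and because $u_i\ge ks_i$ implies $1/(Lu_i)\le n$. In the first case we moreover have $X_is_i\le1/(kL)$.

The expected number of non-zero $X_i$ is at most $k^2\sum_is_i\le K/100$. So with probability at least $0.99$ at most $K$ of them are non-zero, and then
\begin{equation}\label{eq:sparse}
\frac{\|\alpha(x)\|_{(K)}}{f(Ax)}\ge\sum_iX_iq_i(x)\quad\text{for all }x,
\qquad\text{and}\qquad
\sum_iX_is_i\le\sum_is_i+\frac K{kL}\le k^2.
\end{equation}
For a fixed $x$, the sum $\sum_iX_iq_i(x)$ has mean $1$. Its terms are independent, and each is either constant or lies in $[0,1/(kL)]$. Applying Proposition~\ref{pro:chernoff} to the terms of the second kind gives
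\begin{equation}\label{eq:single}
\Pr\Big(\sum_iX_iq_i(x)\le\tfrac34\Big)\le e^{-kL/32}\le k^{-12d}.
\end{equation}

\textbf{Net argument.}
By Lemma~\ref{lem:sens}, the point $p(x)=(x,n)/(2\mu f(Ax))$ lies in the cube $[-1,1]^{d+1}$. Since $q_i(x)=\phi\big(a_ix/f(Ax),\,1/f(Ax)\big)$, Lemma~\ref{lem:phi} shows that for all $x$ and $\tilde x$,
\[
|q_i(x)-q_i(\tilde x)|\le2\mu\big(\|a_i\|_1+1/n\big)\,\|p(x)-p(\tilde x)\|_\infty=s_i\,\|p(x)-p(\tilde x)\|_\infty .
\]
Cut the cube into $(8k^2)^{d+1}\le k^{6d}$ cells of side length $1/(4k^2)$. For each cell that meets the range of $p$, fix one vector $\tilde x$ with $p(\tilde x)$ in that cell. By \eqref{eq:single} and a union bound, all these vectors satisfy $\sum_iX_iq_i(\tilde x)>3/4$, with failure probability at most $k^{-6d}<0.01$. Suppose that this event and \eqref{eq:sparse} hold. For an arbitrary $x$, let $\tilde x$ be the vector chosen for a cell containing $p(x)$. Then
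\[
\frac{\|\alpha(x)\|_{(K)}}{f(Ax)}\ge\sum_iX_iq_i(\tilde x)-\frac1{4k^2}\sum_iX_is_i\ge\frac34-\frac14=\frac12.\qedhere
\]
\end{proof}

\subsection{Dilation bounds}
\begin{proof}[Proof of Lemma~\ref{lem:dilation}]
By \eqref{eq:mean} we have $\E\|\alpha(x)\|_1\le\Lambda f(Ax)$, so the first bound fails with probability at most $0.1$. For the second bound write $q_i=q_i(x)$ and let
\[
T=\sum_i\frac{q_i}{u_i}\,\mathbf 1[\,q_i/k\le u_i\le Kq_i\,],
\qquad\text{so that}\qquad
\E T\le\sum_iq_i\ln(kK)=4L.
\]
With failure probability at most $0.1+1/k\le0.11$, we have $T\le40L$ and $u_i\ge q_i/k$ for all $i$. In that case every ratio $q_i/u_i$ is either counted in $T$ or smaller than $1/K$. Since $W_i\le1+1/(Lu_i)$, every set $J$ of at most $K$ rows satisfies
\[
\sum_{i\in J}W_iq_i\le1+\frac1L\sum_{i\in J}\frac{q_i}{u_i}\le1+\frac{T+1}L\le42.
\]
Multiplying by $f(Ax)$ gives $\|\alpha(x)\|_{(K)}\le42f(Ax)$.
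\end{proof}

\end{document}
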